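\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Order rearrangement encryption with a minimal control key and maximal noise tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlled order rearrangement encryption (CORE) distributes a key using one fixed basis of entangled states, whose particles travel in an order set by a short, repeatedly used control key. We prove composable security against all attacks for two versions of CORE. With EPR pairs and a control key of $\kappa$ bits, the secrecy error is $2^{-\kappa}$ up to a negligible term, so guessing the control key is an optimal attack. With GHZ carriers, $\log_2(1/\epsilon)+O(1)$ control bits give an $\epsilon$-secret key at a positive rate over every qubit channel that is not entanglement breaking. On the depolarizing channel, carriers of $k$ qubits tolerate an error rate $1/3-O(1/k)$. We prove that a gap of order $1/k$ is unavoidable for every protocol with $k$-qubit stabilizer carriers, whatever its classical post-processing.
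\end{abstract}

\maketitle

Two distant parties, Alice and Bob, can communicate in perfect secrecy once they share a random key as long as their message. Quantum key distribution (QKD) provides such a key in the presence of an eavesdropper, Eve. Most protocols protect the key by switching between conjugate bases \cite{BB84,Bruss}. Orthogonal states can also be used, if Eve is prevented from measuring their parts together \cite{GV}.

Deng and Long \cite{DL} obtained this protection by controlled order rearrangement encryption (CORE). Alice prepares EPR pairs and permutes their particles, four pairs at a time, according to a short control key that is repeated throughout the session. Bob undoes the permutation and measures in the Bell basis, so nothing is lost in sifting. Deng and Long examined two particular attacks, argued that Eve can only guess the control key, and left the security proof open. CORE was later extended to multiparticle carriers and tested against cloning attacks \cite{Cao}, and the same technique was used for direct communication \cite{YSP}. We know of no proof for CORE against general attacks. For BB84, a repeated basis sequence is secure if it is long enough \cite{Hwang}, but that proof does not determine the length needed for a given secrecy. Bases expanded from a short seed have been analysed against intercept-resend attacks \cite{Trush}, or under a pseudorandomness assumption \cite{Kon}.

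Noise tolerance has been studied mainly for protocols with several bases. A depolarizing channel with bit error rate $Q\ge1/3$ breaks entanglement and gives no key \cite{Curty}. The six-state protocol works below $Q^*=(5-\sqrt5)/10\approx27.6\%$ \cite{Chau}, which was recently proved to be the limit of its classical post-processing \cite{SBE,MS,Shi}. Wang reached $30\%$ with a two-qubit code \cite{Wang}. Shi \textit{et al.} \cite{Shi} reach every $Q<1/3$ by testing in conjugate bases and applying a chain of parity checks to $k$ shared pairs, with $k$ growing as $Q\to1/3$. To our knowledge it has not been shown that $k$ must grow.

In this paper we prove three results. First, CORE with EPR pairs and suitably chosen shifts is secure against all attacks, and its secrecy error is essentially the probability of guessing the control key (Theorem 1). Second, with GHZ carriers the secret order alone certifies any qubit channel that preserves entanglement. No second basis is measured, and the control key is minimal up to an additive constant (Theorem 2). Third, the best error rate that $k$-qubit stabilizer carriers can tolerate, with or without rearrangement, is $1/3-\Theta(1/k)$, and CORE attains this order (Theorem 3). We assume ideal qubit devices and an authenticated classical channel. Logarithms are to base 2.

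We begin with EPR pairs. The Bell states carry two-bit labels,
\begin{equation}
|x_1,x_2\rangle_{\rm Bell}=\tfrac1{\sqrt2}\big(|0\rangle|x_2\rangle+(-1)^{x_1}|1\rangle|\bar x_2\rangle\big).
\end{equation}
We represent the Pauli error $X^aZ^c$ by the \emph{letter} $(c,a)\in\mathbb F_2^2$. If the two particles of a pair suffer the letters $e$ and $e'$, its label changes by $e+e'$.

A session has $B$ blocks of $m$ pairs, with $m$ prime, and so uses $N=2mB$ qubits. The control key $s$ is a uniformly random word of a public code of $2^\kappa$ words in $\mathbb Z_m^T$. Any two words differ in at least a fraction $d$ of their positions. The word is repeated periodically, and $T$ divides $B$. (Codewords have been used to select BB84 bases in key recycling \cite{FS}.) The parties fix a small $\eta>0$ and a set $\mathcal B\subset\mathbb F_2^N$ of error strings that they will tolerate. They then proceed as follows.

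(1) Alice draws $x\in\mathbb F_2^N$ uniformly and prepares the Bell states with these labels. The upper particles leave in their natural order. In block $j$, the lower particle of pair $i$ leaves in slot $i+s_j \bmod m$.

(2) Bob undoes the shifts and measures in the Bell basis, obtaining $x+b$, where $b$ is the error string. Public discussion starts only after he has acknowledged the last block.

(3) Alice multiplies her string by a uniformly random invertible binary matrix. She announces the matrix and the first $r=\lceil\log(|\mathcal B|/\eta)\rceil$ bits of the result, and keeps the other bits as $w$. Bob accepts if exactly one string in $\mathcal B$ is consistent with the announcement, and uses it to compute $w$.

(4) The final key is $Gw$, where $G$ is a public, uniformly random matrix with $\ell$ linearly independent rows.

A given wrong string is consistent in step (3) with probability at most $2^{-r}$. Hence Bob accepts with a wrong string with probability at most $\eta$, whatever Eve does. If $b\in\mathcal B$, he accepts with probability at least $1-\eta$.

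We now turn to secrecy, measured by the composable error \cite{Renner}
\begin{equation}
\Delta=\tfrac12\big\|\rho_{KE}-2^{-\ell}I\otimes\rho_E\big\|_1 .
\end{equation}
Here $K$ is Alice's key, and the trace of $\rho_{KE}$ is the acceptance probability $P_{\rm acc}$. The system $E$ contains Eve's quantum memory and the transcript. We also let it contain the control key, as if that were published after the session.

The error rate alone does not bound Eve's information. She can measure $X^{\otimes2m}$ and $Z^{\otimes2m}$ on a block. In every order, a product of Bell states is an eigenstate of both, so she learns the sum of the $m$ labels and causes no disturbance. Given her results and the transcript, the key has at most $2^{N(1-1/m)}$ values. Therefore
\begin{equation}
\Delta\ge P_{\rm acc}\big(1-2^{N(1-1/m)-\ell}\big).
\end{equation}
In the four-pair scheme of Ref.~\cite{DL}, two of every eight raw bits leak in this way.

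To treat all attacks, we set up a lemma that also covers our later protocol. Let Alice's signal be $U_s|x\rangle$, with $U_s$ a Clifford unitary, and let Bob measure in this basis. Eve acts arbitrarily on all $N$ qubits. A lost particle is modelled as a dummy qubit with a public loss flag of her choice. Let $D$ consist of $s$, the flags, $b$, and the public coins other than $G$. Suppose that $D$ determines whether the run is accepted. Suppose also that it determines an invertible linear map $x\mapsto(x',w)$, with $w\in\mathbb F_2^n$, such that the messages preceding $G$ are functions of $D$ and $x'$. The key is $Gw$.

Alice could equally send halves of $N$ maximally entangled pairs and measure her own halves later, in the complex conjugate basis. The state before the measurements does not depend on $s$. Let the \emph{error pattern} $e\in(\mathbb F_2^2)^N$ be distributed as the outcome of Bell measurements on these $N$ pairs. The pattern and the flags are then jointly independent of $s$. For the corresponding Pauli operator $P_e$, write
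\begin{equation}
U_s^\dagger P_eU_s\propto X^{b}Z^{z},\qquad x\cdot z=x'\cdot z'+w\cdot\zeta .
\end{equation}
This defines the error string $b=b_s(e)$ and the phase error $\zeta$ of $w$.

\textit{Lemma 1. For each accepted $D$, let $\mathcal L_D$ be a list of at most $\eta^22^{n-\ell}$ strings. Then}
\begin{equation}
\Delta\le\Pr[\text{accept and }\zeta\notin\mathcal L_D]+2\eta .\label{pa}
\end{equation}

The reduction to Pauli errors is standard \cite{SP}. It matters here that the probability in Eq.~(\ref{pa}) carries no square root. Regula and Tomamichel established this scaling for general privacy amplification \cite{RT}. Our case has a short direct proof.

\textit{Proof.} Give Eve $D$ and $x'$. Before the measurements, apply $\bar P\otimes P$ to the pairs, with $P$ a uniformly random Pauli operator known to Eve. This leaves $D$ unchanged and shifts $x'$ and the key by strings she can compute, so it does not change $\Delta$. Given the flags, the pairs are now diagonal in the Bell basis, and we may give Eve their purification. Given $D$, the string $x$ is then uniform. Up to a unitary independent of $x$, her state is $\sum_z\sqrt{P(z)}(-1)^{x\cdot z}|z\rangle$, with probabilities conditioned on $D$. After she removes the known phase $(-1)^{x'\cdot z'}$, this is isometric to $\sum_\zeta\sqrt{P(\zeta)}(-1)^{w\cdot\zeta}|\zeta\rangle$.

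Let $\mathcal R$ be the row space of $G$. Averaging over the $w$ with a given key value removes all coherence between different cosets of $\mathcal R$. On each coset $C$ it leaves a pure state of weight $P(C)$. Thus a coset that misses the list contributes at most $P(C)$ to the trace distance.

Suppose instead that $C$ contains a list element $\zeta_C$. For every key value, the pure state has trace distance $\sqrt{P(C)[P(C)-P(\zeta_C)]}$ from $P(C)|\zeta_C\rangle\langle\zeta_C|$. By convexity its average over key values is no farther away, so $C$ contributes at most twice this amount. By the Cauchy--Schwarz inequality the total is at most
\[
P(\zeta\notin\mathcal L_D)+2\sqrt{P(\zeta+\mathcal R\text{ contains a list element other than }\zeta)} .
\]
A given nonzero vector lies in $\mathcal R$ with probability at most $2^{\ell-n}$. The probability under the root therefore has mean at most $\eta^2$ over $G$. Jensen's inequality and averaging over accepted $D$ give Eq.~(\ref{pa}). $\square$

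\textit{Theorem 1. Protocol (1)--(4) has $\Delta\le2^{-\kappa}+3\eta$ against every attack, provided that}
\begin{equation}
\ell\le d\Big(1-\frac1m\Big)N-2\log|\mathcal B|-\kappa-3\log\frac1\eta-1 .\label{len}
\end{equation}

\textit{Proof.} Let $e_{j,i}$ and $e'_{j,i}$ be the letters in slot $i$ of block $j$ on the upper and lower lines. Then
\[
b_s(e)_{j,i}=e_{j,i}+e'_{j,i+s_j}.
\]
Suppose that $b_s(e)$ and $b_{s'}(e)$ are both given, with $s'\ne s$. In a block with $s_j\ne s'_j$ they determine every sum $e'_{j,i}+e'_{j,i+s_j-s'_j}$. Since $m$ is prime, one lower letter fixes all the lower letters, and hence all the upper ones. Such a block has at most 4 possible patterns, and any other block has at most $4^m$. So at most $4^{B[d+(1-d)m]}=2^{N-d(1-1/m)N}$ patterns agree with both strings.

Given $s$ and $b$, list the phase errors of all patterns $e$ such that $b_s(e)=b$ and $b_{s'}(e)\in\mathcal B$ for some $s'\neq s$. This list has at most $2^\kappa|\mathcal B|\,2^{N-d(1-1/m)N}$ elements. By Eq.~(\ref{len}) it meets the condition of Lemma 1 with $n=N-r$.

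If Bob decodes correctly and $\zeta$ is not in the list, then $s$ is the \emph{only} control key with $b_s(e)\in\mathcal B$. Since $e$ is independent of $s$, this has probability at most $2^{-\kappa}$. Wrong decoding adds at most $\eta$, and Lemma 1 adds $2\eta$. $\square$

The control key cannot be shorter. Eve may guess $s$, measure in the guessed basis, and forward the result through the honest channel. With probability $2^{-\kappa}$ the run looks honest and she knows $x$, and hence Alice's key. She would guess an ideal key with probability only $2^{-\ell}$. Therefore
\begin{equation}
\Delta\ge2^{-\kappa}P_{\rm hon}-2^{-\ell},\label{guess}
\end{equation}
where $P_{\rm hon}$ is the honest acceptance probability. This holds whenever the signals are orthogonal given $s$, and the key is a function of their labels and the transcript. Theorem 1 matches it, including the constant. In this sense guessing is Eve's best strategy, however often the control key is repeated within the session.

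As an example, take $m=T=B=257$ and the Reed--Solomon code of polynomials of degree at most 4. Then $\kappa\approx40.03$ and $d=253/257$. Tolerating errors in up to $3\%$ of the $66\,049$ pairs gives $\log|\mathcal B|\le66\,049\,[h(0.03)+0.03\log3]<15\,990$, where $h$ is the binary entropy. With $\eta=2^{-60}$, Eq.~(\ref{len}) allows $97\,000$ key bits with $\Delta<2^{-40}$.

No pairs are sacrificed for testing, and Eq.~(\ref{len}) has no sampling correction. (Ostrev avoids sampling by different means, using collective quantum operations \cite{Ostrev}.) On a noiseless line the rate approaches one bit per qubit as $m$ grows. The next control key can be taken from the output.

Larger carriers tolerate more noise. For $k\ge2$ we use the GHZ basis
\begin{equation}
|x_1,\dots,x_k\rangle_{\rm GHZ}=\tfrac1{\sqrt2}\big(|0,x_2,\dots,x_k\rangle+(-1)^{x_1}|1,\bar x_2,\dots,\bar x_k\rangle\big).
\end{equation}
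We call $x_1$ the sign and the other bits the parities. Letters $(c_i,a_i)$ change the sign by $\sum_ic_i$ and the parity $x_i$ by $a_1+a_i$. A \emph{group} consists of $L$ carriers, or $M=kL$ particles. A block now consists of $t$ groups, and each symbol of the control key specifies a permutation of all its $tM$ particles. Each group is processed by one of two rules.

(A) Take $k=2$ and $L=1$. A pair is kept if both particles arrive, and its label gives $n_0=2$ raw bits.

(B) Alice announces all parities, and the sum of the first sign with each of the other signs. The group is kept if all its particles arrive and Bob's values agree. The first sign is the $n_0=1$ raw bit.

Rule (B) is repetition-code advantage distillation \cite{Maurer}, preceded by the parity checks of Refs.~\cite{Wang,Shi}. Under either rule, Alice announces the full labels of the groups that are not kept. A kept group has a bit error $\beta\in\mathbb F_2^{n_0}$ and a phase error $\varphi\in\mathbb F_2^{n_0}$, both linear in its letters. Under rule (A), $(\beta,\varphi)$ is in bijection with the two letters. Under rule (B), $\beta$ is the common sign error. The raw bit is flipped by applying $Z$ to the first particle of every carrier, so $\varphi$ is the sum of $a_1$ over the $L$ carriers.

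We write $\perp$ for the letter of a lost particle. A memoryless qubit channel, possibly lossy, produces independent letters with some distribution $p$. Let $p_I,p_X,p_Y,p_Z$ be their probabilities conditioned on arrival. In terms of $p$, define
\begin{equation}
R=\frac{P_{\rm keep}}{M}\big[n_0-H(\beta,\varphi\,|\,{\rm keep})\big].
\end{equation}
Without loss, rule (A) gives $R=1-H(p)$, which is the hashing rate of the six-state protocol \cite{Lo}.

\textit{Theorem 2. (i) Let $p_I>1/2$ and $0<R'<R$. There are a block size and a constant $\Lambda$ such that, for every integer $\kappa\ge1$, some control code of period $T=O(\kappa)$ has the following property. Every sufficiently long session made of whole periods gives $\ell\ge R'N$ key bits, and}
\begin{equation}
\Delta\le\Lambda2^{-\kappa}+e^{-\Omega(N)}\label{main}
\end{equation}
\textit{against every attack. The probability of accepting unequal keys is $e^{-\Omega(N)}$, and so is the probability of aborting on the given channel.}

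\textit{(ii) Every qubit channel that is not entanglement breaking has $p_I>1/2$ and $R>0$ for some $k$ and $L$, after Bob inserts a fixed single-qubit filter.}

Thus $\kappa=\log(1/\epsilon)+O(1)$ gives secrecy $\epsilon$, with a constant that depends on the channel and the rate but not on $N$ or $\epsilon$. By Eq.~(\ref{guess}) this is optimal up to that constant.

\textit{Proof of (i).} We first show that the single basis identifies the noise. For a distribution $\mu$ of letters, consider a carrier with independent letters drawn from $\mu$. Its \emph{outcome} is $\perp$ if a particle is lost, and its label error otherwise. Let $\sigma(\mu)$ be the distribution of this outcome. A \emph{shift} adds the same $g\in\mathbb F_2^2$ to every letter other than $\perp$. We claim that $\sigma(\mu)=\sigma(p)$ only if $\mu$ is a shift of $p$.

The probability of the outcome $\perp$ fixes $\mu(\perp)$. Conditioned on arrival, let $\lambda_P$ be the mean of the sign with which a letter commutes with $P\in\{X,Y,Z\}$. The stabilizers $Z_1Z_2$, $X^{\otimes k}$ and their product show that $\sigma(\mu)$ fixes
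\begin{equation}
\lambda_Z^2,\qquad\lambda_X^k,\qquad\lambda_Y^2\lambda_X^{k-2}.
\end{equation}
For $p$ we have $\lambda_P=2(p_I+p_P)-1>0$, so the three values for $\mu$ equal those for $p$ up to signs. Shifts flip any two of these signs. After a shift, either $\mu=p$ or all three signs are reversed. In the second case $\mu_I=[1-(4p_I-1)]/4<0$, which is impossible. This proves the claim.

Next we study one block. Choose a strictly positive distribution $q(\beta,\varphi)$. Let $C_1$ and $C_2$ be the expectations per group, under $p$, of $-\log q(\beta)$ and $-\log q(\varphi|\beta)$, counting zero for a group that is not kept. Taking $q$ close enough to the true distribution ensures
\begin{equation}
n_0P_{\rm keep}-C_1-C_2>MR'.\label{margin}
\end{equation}
Let $C_*$ be the maximum of $-\log q(\varphi|\beta)$, and fix a small $\theta>0$. A shift $g$ does not change whether a group is kept, and it adds constants $(\beta_g,\varphi_g)$ to the errors. Define the \emph{cost} of a block as
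\begin{equation}
\min_g\sum_{\text{kept groups}}-\log q(\varphi+\varphi_g\,|\,\beta+\beta_g).
\end{equation}
Let $C(\mu)$ be the minimum over $g$ of the expected contribution of one group with independent letters from $\mu$. By the claim, $\sigma(\mu)=\sigma(p)$ implies $C(\mu)\le C_2$. By continuity and compactness there is $\xi>0$ such that
\begin{equation}
\|\sigma(\mu)-\sigma(p)\|_1\le2\xi\quad\Longrightarrow\quad C(\mu)\le C_2+\theta/2 .\label{cont}
\end{equation}
Call a block \emph{typical} if the empirical distribution of its carrier outcomes is within $\xi$ of $\sigma(p)$. Call it \emph{deceptive} if it is typical but its cost exceeds $t(C_2+\theta)$.

Fix any $tM$ letters in the slots of a block, let $\mu$ be their frequencies, and choose the permutation uniformly. The letters of any two groups are a sample without replacement, so they are within variation distance $O(1/t)$ of $2M$ independent draws from $\mu$. The average over groups of a bounded function therefore deviates from its expectation under $\mu^{\otimes M}$ by $O(1/t)$ in mean square, uniformly in the letters. Now apply Chebyshev's inequality. If the premise of Eq.~(\ref{cont}) fails, the block is typical with probability $O(1/t)$. If it holds, the cost exceeds $t(C_2+\theta)$ with probability $O(1/t)$. So for large $t$, whatever the letters, at most a fraction $\theta$ of the $A=(tM)!$ permutations make the block deceptive.

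We now choose the control code. We need $2^\kappa$ words of length $T$ over the $A$ permutations, any two agreeing in at most a fraction $1/A+\theta/(2A)$ of their positions. By Hoeffding's inequality, a random word violates this condition with a given word with probability at most $\exp[-T\theta^2/(2A^2)]$. A greedy choice therefore succeeds with $T=\lceil2A^2\kappa/\theta^2\rceil$.

Fix the letters of the whole session. Call $s$ \emph{bad} if it makes more than $2\theta B$ blocks deceptive. We count bad keys by the argument used for the Johnson bound in coding theory. Let $\chi(j,\pi)$ be the fraction of the blocks at position $j$ of the period that $\pi$ would make deceptive. Put $v_s(j,\pi)=\mathbf 1[\pi=s_j]-1/A$. With the inner product $\langle v,v'\rangle=T^{-1}\sum_{j,\pi}v(j,\pi)v'(j,\pi)$,
\[
\|\chi\|^2\le A\theta,\qquad\|v_s\|^2\le1,\qquad\langle v_s,v_{s'}\rangle\le\frac{\theta}{2A}\quad(s\ne s').
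\]
Every bad key has $\langle v_s,\chi\rangle>\theta$. If there are $\nu$ bad keys, summing their vectors and applying the Cauchy--Schwarz inequality gives
\[
\nu^2\theta^2\le A\theta\Big(\nu+\frac{\nu^2\theta}{2A}\Big).
\]
Hence $\nu\le\Lambda:=2A/\theta$. As the letters are independent of $s$, the actual key is bad with probability at most $\Lambda2^{-\kappa}$.

It remains to specify the tests. The parties abort if fewer than $Bt(P_{\rm keep}-\theta)$ groups are kept. They apply step (3) to the raw bits, with $\eta=2^{-\theta Bt}$ and with $\mathcal B$ the set of strings obeying $\sum-\log q(\beta)\le Bt(C_1+\theta)$. This set has at most $2^{Bt(C_1+\theta)}$ elements. After correct decoding Bob knows every carrier outcome, and he aborts if more than $\theta B$ blocks are not typical. Step (4) follows.

On the honest channel the groups are independent, and for large $t$ each block is typical with probability at least $1-\theta/2$. By Hoeffding's inequality the abort probability is $e^{-\Omega(N)}$.

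Under any attack, suppose that Bob decodes correctly and accepts, and that $s$ is not bad. All but $3\theta B$ blocks are then typical and not deceptive, so the total cost is at most $h_0=Bt(C_2+\theta+3\theta C_*)$. For given $D$ and a given shift in each block, the numbers $\prod q(\varphi+\varphi_g|\beta+\beta_g)$ sum to one over all phase strings. Hence at most $4^B2^{h_0}$ phase strings have total cost at most $h_0$. The error $\zeta$ is a linear function of the phase string, so their images form a list for Lemma 1. The lemma gives $\Delta\le\Lambda2^{-\kappa}+3\eta$ with
\[
\ell=\Big\lfloor Bt\big[n_0P_{\rm keep}-C_1-C_2-(n_0+5+3C_*)\theta\big]-2B-1\Big\rfloor .
\]
Since $N=BtM$, Eq.~(\ref{margin}) gives $\ell\ge R'N$ if $\theta$ is chosen small and then $t$ large. $\square$

\textit{Proof of (ii).} This part follows known calculations \cite{HH,Shi,BA}. The Choi state $\rho$ of the channel, conditioned on arrival, is entangled. For two qubits this implies $\langle\psi|(I\otimes\rho_B-\rho)|\psi\rangle<0$ for some $\psi$ \cite{HH}. Write $|\psi\rangle\propto(I\otimes W^\dagger)|\phi^+\rangle$ with $\|W\|\le1$. The inequality says that $p_I>1/2$ after the filter $W$, whose failure we count as a loss. The filter does not depend on $s$, so it can be treated as part of the channel.

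Use rule (B), and put $\alpha_\pm=(p_I\pm p_Z)^k$ and $\omega_\pm=(p_X\pm p_Y)^k$. A complete carrier has correct parities exactly when all its $a_i$ are equal. They are all 0, with sign error $\beta$, with probability $[\alpha_++(-1)^\beta\alpha_-]/2$. For all 1 the probability is $[\omega_++(-1)^\beta\omega_-]/2$. Let $F_\beta^+$ and $F_\beta^-$ be the sum and difference of these two numbers. A complete group is kept with errors $(\beta,\varphi)$ with probability $[(F_\beta^+)^L+(-1)^\varphi(F_\beta^-)^L]/2$. Writing $\epsilon_L=\Pr[\beta=1|{\rm keep}]\le(F_1^+/F_0^+)^L$, and using $1-h(\frac{1-u}2)\ge u^2/(2\ln2)$, we get
\[
1-H(\beta,\varphi|{\rm keep})\ge\frac{1-\epsilon_L}{2\ln2}\Big(\frac{F_0^-}{F_0^+}\Big)^{2L}-h(\epsilon_L).
\]
This is positive for large $L$ if $(F_0^-)^2>F_0^+F_1^+$, that is, if
\begin{equation}
(\alpha_--2\omega_+-\omega_-)(2\alpha_++\alpha_--\omega_-)+(\alpha_-+\omega_-)^2>0 .\label{crit}
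\end{equation}
Since $|\omega_-|\le\omega_+$, it suffices that $\alpha_->3\omega_+$. This holds for large $k$, because $p_I>1/2$ means $p_I-p_Z>p_X+p_Y$. $\square$

For the depolarizing channel, $p_X=p_Y=p_Z=Q/2$. Substitution in Eq.~(\ref{crit}) shows that carriers of 2, 3 and 4 qubits tolerate $Q=30.0\%$, $30.9\%$ and $31.4\%$.

We finally show that the carriers must grow as $Q\to1/3$. Define a \emph{$k$-qubit stabilizer protocol} as follows. The qubits are divided into carriers of at most $k$ qubits. Alice prepares each carrier in a uniformly random state of a stabilizer basis, and Bob measures it in a stabilizer basis. The division and the bases may depend on a control key of $o(N)$ bits and on independent random choices that are later announced. All further processing is classical but otherwise arbitrary. This class contains the six-state protocol and CORE, and the parity checks of Ref.~\cite{Shi} amount to a measurement of this kind. A positive rate means $\ell=\Omega(N)$ with secrecy error, correctness error and abort probability tending to zero.

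\textit{Theorem 3. Consider the depolarizing channel with $Q<1/3$, and put $\delta=(1-3Q)/(1-Q)$. If $k\ge2$ and $k\delta\ge0.35$, CORE with $k$-qubit GHZ carriers has a positive rate. If $k\delta\le0.18$, no $k$-qubit stabilizer protocol has a positive rate.}

The second statement rests on the fact that $k$ weakly entangled pairs can be made from a single pair that is only moderately entangled. Let $\rho_\delta$ be the Choi state of the channel. Call a state \emph{free} if it is a product of a pure stabilizer state of Alice and a pure stabilizer state of Bob.

\textit{Lemma 2. Let $0<k\delta\le0.18$ and $\delta'=5k\delta/4$. Then $\rho_\delta^{\otimes k}$ is a mixture of free states and of states that equal $\rho_{\delta'}$ on one pair times a free state on the others.}

\textit{Proof.} We work with partial transposes. That of $\rho_\delta$ is proportional to $\Pi_+-\delta\Pi_-$, where $\Pi_\pm$ project on the symmetric and antisymmetric subspaces of a pair. For a set $J$ of pairs, let $\Pi_J$ be the product of $\Pi_-$ on $J$ and $\Pi_+$ elsewhere. Put
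\[
E_S=\sum_{J\subset S,\ |J|\ {\rm even}}\Pi_J .
\]
On $S$ this projects on the subspace symmetric under exchanging Alice's $|S|$ qubits with Bob's. On every other pair it is $\Pi_+$. Stabilizer states form a 2-design \cite{Dankert}, so each symmetric projector is proportional to the average of $|\psi\rangle\langle\psi|^{\otimes2}$ over them. Hence $E_S$ is the partial transpose of a nonnegative combination of free states.

On at most $k$ pairs, consider an operator
\begin{equation}
\sum_{|J|\ {\rm even}}c_J\,\tau^{|J|}\,\Pi_J,\qquad0\le\tau\le\delta,\quad\tfrac15\le c_J\le1 .\label{even}
\end{equation}
Set $c_J=1$ for odd $|J|$, and $u_S=\sum_{J\supset S}(-1)^{|J\setminus S|}c_J\tau^{|J|}$. M\"obius inversion gives $\sum_{S\supset J}u_S=c_J\tau^{|J|}$, so the operator equals $\sum_Su_SE_S$. Moreover
\[
u_S\ge\tau^{|S|}\Big[\tfrac15-\big((1+\tau)^k-1\big)\Big]\ge0,
\]
because $e^{0.18}<1.2$. So every operator (\ref{even}) is a nonnegative combination of the $E_S$.

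On the pairs other than $i$, define
\[
O_i=\sum_{|J|\ {\rm even}}\frac{\delta^{|J|}}{|J|+1}\Pi_J=\frac1\delta\int_0^\delta\sum_{|J|\ {\rm even}}\tau^{|J|}\Pi_J\,d\tau .
\]
This is an average of operators (\ref{even}). With $\gamma=4/(5k)$ we have
\begin{equation}
(\Pi_+-\delta\Pi_-)^{\otimes k}=\sum_{i=1}^k(\gamma\Pi_+-\delta\Pi_-)_i\otimes O_i+\sum_{|J|\ {\rm even}}\Big[1-\gamma\frac{k-|J|}{|J|+1}\Big]\delta^{|J|}\Pi_J .
\end{equation}
Indeed, an odd set $J$ receives $-\delta^{|J|}/|J|$ from each $i\in J$. An even set receives $\gamma\delta^{|J|}/(|J|+1)$ from each $i\notin J$, and the last sum supplies the rest. The bracket lies in $[1/5,1]$, so the last sum has the form (\ref{even}). Finally, $\gamma\Pi_+-\delta\Pi_-=\gamma(\Pi_+-\delta'\Pi_-)$. Undoing the partial transpose proves the lemma. $\square$

\textit{Proof of Theorem 3.} For the depolarizing channel $\omega_-=0$, so Eq.~(\ref{crit}) holds if $\alpha_-\ge2\omega_+$. We have $\alpha_-/\omega_+=[(1+\delta)/(1-\delta)]^k\ge e^{2k\delta}$, which exceeds 2 when $k\delta\ge0.35$. Theorem 2 gives the first statement.

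For the second we use Theorem 1 of Sun, Bhatti and Elkouss \cite{SBE}, which states the following. Let Alice and Bob measure $Z$ on any number of depolarized pairs with error rate in $[Q^*,1/2]$, while Eve holds the purifications. Then every classical protocol with private and public randomness and a nonempty key has $\epsilon_{\rm sec}+4\epsilon_{\rm cor}\ge1/2$, where the secrecy and correctness errors are conditioned on acceptance. The value $Q^*$ corresponds to $\delta=\sqrt5-2>0.236$, whereas $\delta'\le0.225$. So the theorem applies to $\rho_{\delta'}$.

Suppose that a $k$-qubit stabilizer protocol has a positive rate. Let the parties announce the control key at the end and hash their output to one bit. Since $\ell-\kappa\to\infty$, this bit is asymptotically secret, by the chain rule for min-entropy and the leftover hash lemma \cite{Renner}. All the bases are now public. Pad smaller carriers with unused qubits, and let Eve hold the purification of the channel. Each carrier is then equivalent to local stabilizer measurements on $\rho_\delta^{\otimes k}$. From her purification Eve can produce the label of a term of the mixture in Lemma 2, together with a purification of that term. The bit remains secret against her when she holds only these.

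Given a free term, Alice's and Bob's outcomes are independent and can be generated privately. Given any other term, each party measures a stabilizer basis on one half of $\rho_{\delta'}$ together with a known stabilizer state $\psi$. The induced measurement operators on that half are combinations of the operators $\langle\psi|P\otimes P'|\psi\rangle$, where $P\otimes P'$ runs over the measured stabilizer group. Such an operator vanishes unless $\pm P'$ stabilizes $\psi$. The surviving $P'$ commute with each other, so the corresponding $P$ do too. Thus at most one nontrivial Pauli operator $P$ occurs. The outcome can be generated by measuring one publicly known Pauli operator and then randomizing privately.

If the two parties' Pauli operators differ, their results are independent and uniform. They can be generated privately, with Eve discarding that purification. If the operators coincide, the isotropy of $\rho_{\delta'}$ makes the results equivalent to $Z$ measurements, up to relabelling and a unitary on Eve's side. Drawing the bases and the labels as public randomness, Alice and Bob can therefore simulate the whole protocol from $Z$-measured copies of $\rho_{\delta'}$. They obtain a bit with vanishing errors, contrary to the cited theorem. $\square$

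Since $1/3-Q=2\delta/[3(3-\delta)]$, the best threshold of $k$-qubit stabilizer protocols is $1/3-\Theta(1/k)$. For instance, no such protocol with $k=2$ works at $Q\ge31.3\%$, while CORE with four-particle carriers works at $31.4\%$.

These results have limits in practice. Theorem 1 is explicit, but it needs complete Bell measurements and delay lines that hold a block, and decoding a random matrix in step (3) is not efficient. The block size and period in Theorem 2 do not grow with the session, but our proof makes them very large, and the rates it gives near $Q=1/3$ are tiny. Multiphoton emission is not treated, and the key used for authentication is not counted in $\kappa$. Theorem 3 leaves open the exact constant between $0.18$ and $0.35$, and it does not cover non-stabilizer measurements.

In summary, a secret particle order is enough to secure key distribution in one fixed basis. With EPR pairs, the secrecy error is the chance of guessing the control key, up to a negligible term. With GHZ carriers, a control key that is longer by only a constant works over every qubit channel that preserves entanglement. On the depolarizing channel, these carriers are within about a factor of two of the smallest size possible for a stabilizer protocol.

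\end{document}
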